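\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\bs}{\boldsymbol}
\newcommand{\kk}{{\bs k}}
\newcommand{\xx}{{\bs x}}
\newcommand{\zz}{{\bs z}}
\newcommand{\bb}{{\bs b}}
\newcommand{\uu}{{\bs u}}
\newcommand{\rr}{{\bs r}}
\newcommand{\ww}{{\bs w}}
\newcommand{\oo}{{\bs 0}}
\newcommand{\tht}{{\bs\theta}}
\newcommand{\ps}{{\bs\psi}}
\newcommand{\kh}{{\bs\kappa}}
\newcommand{\khb}{\bar{\bs\kappa}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\ab}{\bar\alpha}

\begin{document}

\title{Resummation of medium-induced soft gluon radiation in DIS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the medium-induced soft gluon spectrum of the $t$-channel antenna to all orders in opacity and, with logarithmic accuracy, to all orders in $\alpha_s$. The result holds at finite $N_c$, finite scattering angle and finite medium length. The known spectrum receives corrections of relative order $\alpha_s\ln^2(p^+/k^+)$. We sum them together with the single logarithms of the one-loop kernels. The outcome is the sum of two BFKL-evolved spectra and a Sudakov-suppressed interference, which we give in closed form for a thin medium. In the soft limit the medium suppression of the radiation along the incoming quark turns into an enhancement at large photon virtuality, and the decoherence parameter tends to that of the $s$-channel antenna.
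\end{abstract}

\section{Introduction}

The depletion of soft particles in jets is the classic evidence for color coherence in vacuum \cite{exp}. Radiation in a QCD medium was first computed for a single emitter \cite{BDMPSZ,Wied} and later for an antenna in the $s$-channel \cite{schannel}. Armesto, Ma, Mart\'inez, Mehtar-Tani and Salgado introduced the $t$-channel antenna, in which a quark is deflected by a virtual photon and then crosses the medium \cite{source}. At first order in opacity they found that the soft radiation off the incoming quark and its interference with the outgoing quark are both reduced by a factor $1-\Delta$. They later summed the opacity series \cite{dense}. The same interference produces the fully coherent radiation of forward pA collisions \cite{FCEL}, which is now known for all $2\to2$ channels \cite{JPW}. Recent progress on the antenna concerns the $s$-channel \cite{recent}. As far as we know, all published results for the $t$-channel spectrum at finite angle are of first order in the emission. Energy evolution has been included only at zero angle, in the CGC framework \cite{KM,KT}.

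Our aim is to remove this restriction. The eikonal approximation requires a large value of $Y=\ln(p^+/k^+)$, and we show that the corrections to the spectrum grow as $\alpha_sY^2$. We sum them, with the accompanying single logarithms, in Eq.~(\ref{main}). This formula contains the results of \cite{source,dense,KT} as limits. Its soft limit, Eq.~(\ref{soft}), reverses the sign of the effect found in \cite{source} once $\alpha_sN_cY^2/\pi>2\ln2$. The effect bears on particle production around a hard scattering at the EIC and the LHeC.

Several ingredients are known from other problems. Dipoles obey the BFKL equation both in transverse position \cite{Mueller} and in angle \cite{MM}, and the two evolutions are related by a conformal map \cite{conformal}. Sudakov suppression of non-singlet correlations is familiar from double parton scattering \cite{MA,DFP} and from electroweak corrections \cite{CCC}. A similar failure of the real--virtual cancellation produces super-leading logarithms \cite{FKS}. What is new here is the reduction of the antenna to three color correlators, the solution for the one that couples positions to angles, and the resulting spectrum.

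\section{The antenna spectrum in $t$-channel at lowest order}

We use the gauge $A^+=0$ and write $t=x^+$ and $\omega=k^+$. The incoming quark has no transverse velocity. It absorbs the photon at $t=0$, $\xx=\oo$ and leaves with velocity $\tht=\bar{\bs p}/p^+$, so the photon virtuality is $Q=p^+\theta$. We set
\[
\kh=\kk,\qquad \khb=\kk-\omega\tht,\qquad \ps(\kk)=\frac{\kk}{\kk^2},\qquad
\ab=\frac{\alpha_sN_c}{\pi},\qquad c_0=2e^{-\gamma_E}.
\]
To regulate the initial-state collinear divergence, we take the quark to form a color singlet with a spectator antiquark at position $\rr$. The single quark of \cite{source} corresponds to $r\to\infty$.

The medium fills $0<t<L^+$. It is a screened, transversely uniform Gaussian field $A^-$ with correlations local in $t$. It is specified by a rate $\Sigma(t,\xx)$, such that an adjoint dipole has the scattering amplitude
\begin{equation}
N(x)=1-\exp\Big[-\int dt\,\Sigma(t,\xx)\Big],\qquad \Delta=N(\infty).
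\end{equation}
The opacity and the form of $\Sigma$ are arbitrary.

A color charge $T^b$ moving on a straight path $\gamma(t)=\bb+\uu t$ emits a gluon of color $a$ with amplitude ${\cal M}^{ab}_\gamma T^b$, where \cite{dense}
\begin{equation}\label{amp}
{\cal M}_\gamma=\frac1{2i\omega}\int dt\;e^{i\omega\uu^2t/2}\,
\big[(i\nabla_\xx-\omega\uu)\,\Phi_\kk(t,\xx)\big]_{\xx=\gamma(t)}\;U_\gamma(t).
\end{equation}
Here $U_\gamma(t)$ is the adjoint Wilson line along the path up to time $t$. The matrix $\Phi_\kk(t,\xx)$ is the amplitude for a gluon at $(t,\xx)$ to leave with momentum $\kk$. It equals $e^{i\kk^2t/2\omega-i\kk\cdot\xx}$ for $t>L^+$. We need two kinds of path:
\begin{itemize}
\item $\cL(\bb)$ is the amplitude of a complete \emph{line}, $-\infty<t<\infty$, at position $\bb$ with $\uu=\oo$;
\item $\cR(\uu)$ is the amplitude of a \emph{ray}, $t>0$, leaving the origin with velocity $\uu$.
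\end{itemize}
In vacuum $\cL=0$ and $\cR(\uu)=\ps(\kk-\omega\uu)$.

We denote medium averages by $(X|X')=\langle{\rm tr}\,X^\dagger\!\cdot X'\rangle/(N_c^2-1)$ and $\|X\|^2=(X|X)$. For any two paths they follow from Eq.~(\ref{amp}) and the standard relation \cite{schannel,dense}, for $t<t'$,
\begin{multline}\label{avg}
\big(\Phi_\kk(t',\xx')U_{\gamma'}(t')\,\big|\,\Phi_\kk(t,\xx)U_\gamma(t)\big)
=e^{-\int_{-\infty}^tds\,\Sigma(s,\gamma-\gamma')}\\
\times\int d^2\zz\;e^{-i\kk\cdot(\zz-\xx')-\int_{t'}^\infty ds\,\Sigma(s,\zz-\xx')}\,{\cal K}_{\gamma'}(t',\zz;t,\xx).
\end{multline}
The propagator ${\cal K}_{\gamma'}$ belongs to the Hamiltonian $-\nabla^2_\zz/2\omega-i\Sigma(s,\zz-\gamma'(s))$. Eq.~(\ref{avg}) is exact in $N_c$ and in the opacity.

The incoming quark contributes $\cL(\oo)-\cR(\oo)$, the outgoing one $\cR(\tht)$, and the antiquark $-\cL(\rr)$. After the vacuum is subtracted, the spectrum reads
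\begin{equation}\label{born}
\omega\frac{dN^{\rm med}_t}{d\omega\,d^2\kk}=\frac{\alpha_sC_F}{\pi^2}\Big[D_0(\oo,\rr)+D_s(\oo,\tht)+I(\rr,\tht)\Big],
\end{equation}
with
\begin{equation}\label{kernels}
\begin{split}
D_0(\bb,\bb')&=\|\cL(\bb)-\cL(\bb')\|^2,\\
D_s(\uu,\uu')&=\|\cR(\uu)-\cR(\uu')\|^2-\big[\ps(\kk-\omega\uu)-\ps(\kk-\omega\uu')\big]^2,\\
I(\bb,\uu)&=2\,{\rm Re}\,\big(\cL(\oo)-\cL(\bb)\,\big|\,\cR(\uu)-\cR(\oo)\big).
\end{split}
\end{equation}
This is a regrouping of the result of \cite{dense}, with the spectator added. The first term is the spectrum $dN^{\rm med}_0$ at zero scattering angle \cite{Wied,KM}. The second is the spectrum $dN_s^{\rm med}$ of a singlet $s$-channel antenna of opening $\tht$ \cite{schannel}. The third is their interference.

\section{Color correlations of the antenna in vacuum}

We now allow any number of unobserved partons. Let $\mu$ be the common scale of $|\kk|$, $\omega\theta$, $1/r$ and the momentum transfers from the medium. The formation time $\tau=\omega/\mu^2$ may be comparable to $L^+$. We keep these quantities fixed and let $Y=\ln(p^+/\omega)\simeq\ln(Q/\mu)$ become large.

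We make the usual approximations of logarithmic resummation. Each gluon couples eikonally to all more energetic partons, and collinear splittings factorize. The projectile is dilute and the coupling is fixed. We keep all double and single logarithms generated by iterating the one-loop kernels, and drop corrections in which a power of $\alpha_s$ comes without $Y$.

\subsection{The sources of the measured gluon}

The measured gluon resolves distances $1/\mu$, velocities $\theta$ and times $\tau$. Consider an unobserved gluon of energy $\omega'=\omega e^y$, $0<y<Y$, and transverse momentum $k'$ relative to its emitter. It has size $1/k'$, relative velocity $k'/\omega'$ and lifetime $\omega'/k'^2$. We divide these gluons at $K(y)=\mu e^{y/2}$, where the lifetime equals $\tau$.

\emph{Slow} gluons, with $k'<K$, have velocities below $\theta e^{-y/2}$. They move less than $e^{-y/2}/\mu$ during the time $\tau$. Those in the incoming wave function are therefore lines. Those emitted after the photon vertex appear at $t\gtrsim\tau$ and parallel to their emitter, so they leave the current unchanged.

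\emph{Fast} gluons, with $k'>K$, have sizes below $e^{-y/2}/\mu$. Up to terms of order $\mu^2/k'^2$, the medium and the measured gluon see only the total charge of such a fluctuation. It recombines unless the photon strikes it. The fast gluons that become real are thus produced as in $\gamma^*q$ scattering in vacuum, and they leave the origin along rays.

A gluon with $k'\sim K$ is resolved neither in position nor in velocity. The errors of the division are therefore powers of $e^{-y/2}$, which give no logarithm when integrated over $y$. We will see that $K$ cancels.

Let the slow partons have positions $\bb_i$ and charges $T_i$. They include the struck quark, with $\bb_0=\oo$ and charge $T_0$. The fast process turns this quark into partons with velocities $\uu_j$ and charges $T_j$, where $\sum_jT_j=T_0$. The amplitude of the measured gluon is the sum of $\cL(\bb_i)T_i$ over the spectators, $[\cL(\oo)-\cR(\oo)]T_0$, and $\sum_j\cR(\uu_j)T_j$. Color conservation brings it to the form
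\begin{equation}\label{current}
{\cal M}=\sum_{i\ {\rm slow}}\cL(\bb_i)\,T_i+\sum_{j\ {\rm fast}}\big[\cR(\uu_j)-\cR(\oo)\big]\,T_j .
\end{equation}
The medium enters only through $\cL$ and $\cR$. Since the total state is a singlet, $\langle T^a_iT^b_j\rangle=\delta^{ab}\langle T_i\cdot T_j\rangle/(N_c^2-1)$. We therefore need three vacuum correlators: slow--slow, fast--fast and mixed.

\subsection{Evolution at finite $N_c$}

Both sets of partons are built by adding gluons in order of decreasing energy. A gluon is added with measure $(\alpha_s/\pi^2)\,dy\,d^2\zz$ and amplitude \cite{Mueller,BCM}
\begin{equation}
{\bs J}^c(\zz)=\sum_iT^c_i\,\ps_i,\qquad \ps_i=\ps(\zz-\xx_i).
\end{equation}
For slow partons $\xx_i$ and $\zz$ are positions. For fast partons they are velocities, and the incoming quark counts as a charge $-T_0$ at $\uu=\oo$. In both cases $\sum_iT_i=0$. Unitarity fixes the virtual terms up to Coulomb phases. These are proportional to $\sum_{j<j'}T_j\cdot T_{j'}=(C_F-\sum_jT_j^2)/2$, summed over the outgoing fast partons. This is a number, so the phases cancel.

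Take $A=\sum_i\varphi_iT_i$ and $B=\sum_i\chi_iT_i$, where $\varphi$ and $\chi$ are arbitrary weights. Color conservation gives
\begin{equation}\label{dip}
\langle A\cdot B\rangle=-\sum_{i<j}\langle T_i\cdot T_j\rangle\,D_{ij},\qquad
D_{ij}=(\varphi_i-\varphi_j)(\chi_i-\chi_j).
\end{equation}
Now add a gluon at $\zz$. Both before and after its emission, color conservation lets us replace $A$ by $A_z=\sum_i(\varphi_i-\varphi_z)T_i$, and $B$ by the analogous $B_z$. These operators do not act on the new gluon. The real and virtual terms then combine into $-\frac12[{\bs J}^c,[{\bs J}^c,A_z\cdot B_z]]$. The Casimirs $T_i^2$ drop out, and for $i\ne j$
\[
[{\bs J}^c,T_i\cdot T_j]=(\ps_i-\ps_j)\,if^{cab}T_i^bT_j^a,\qquad
[{\bs J}^c,[{\bs J}^c,T_i\cdot T_j]]=N_c\,(\ps_i-\ps_j)^2\,T_i\cdot T_j .
\]
Moreover,
\[
(\varphi_i-\varphi_z)(\chi_j-\chi_z)+(\varphi_j-\varphi_z)(\chi_i-\chi_z)=D_{iz}+D_{zj}-D_{ij}.
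\]
Adding the gluon is therefore the same as replacing $D$ by $D+\ab\,dy\,HD$ in Eq.~(\ref{dip}), with
\begin{equation}\label{H}
(HD)_{ij}=\int\frac{d^2\zz}{2\pi}\,\frac{(\xx_i-\xx_j)^2}{(\xx_i-\zz)^2(\zz-\xx_j)^2}\,\big[D_{iz}+D_{zj}-D_{ij}\big].
\end{equation}
By linearity this holds for any symmetric $D$ with $D_{ii}=0$. We can thus remove the gluons one by one until only the original pair is left, for which $-T_1\cdot T_2=C_F$. Eq.~(\ref{H}) is the BFKL kernel, here without any large-$N_c$ approximation. The slow--slow and fast--fast terms are $C_F\,e^{\ab YH}D_0$ and, after vacuum subtraction, $C_F\,e^{\ab YH}D_s$. In these terms the bracket in Eq.~(\ref{H}) vanishes at $\zz=\xx_i$ and $\zz=\xx_j$, so the boundary $K$ plays no role.

\subsection{The mixed correlator}

Let $h(\oo)=0$, and average $\sum_jh(\uu_j)T_j^a$ over the fast final states. The result is an adjoint operator on the color space of one quark, so it is a multiple of $T_0^a$. The slow charges commute with the fast evolution, which conserves $T_0$. Hence the mixed correlator factorizes:
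\begin{equation}\label{WE}
\Big\langle\sum_i\varphi(\bb_i)T_i\cdot\sum_jh(\uu_j)T_j\Big\rangle
=\frac1{C_F}\Big\langle\sum_i\varphi(\bb_i)T_i\cdot T_0\Big\rangle_{\rm slow}
\Big\langle T_0\cdot\sum_jh(\uu_j)T_j\Big\rangle_{\rm fast}.
\end{equation}
Each factor has the form (\ref{dip}), with $\chi$ supported on the one leg that carries $T_0$. Then $D$ vanishes unless the dipole ends on that leg. For such a dipole it equals $h(\uu)$ on the fast side, and $h(\bb)\equiv\varphi(\oo)-\varphi(\bb)$ on the slow side. Only one of the two real terms of Eq.~(\ref{H}) survives, and on both sides
\begin{equation}\label{one}
\partial_yh(\xx)=\ab\int_{|\zz|>\eta(y)}\frac{d^2\zz}{2\pi}\,\frac{\xx^2}{\zz^2(\zz-\xx)^2}\,\big[h(\zz)-h(\xx)\big].
\end{equation}

The singularity at $\zz=\oo$ no longer cancels. It is cut off by the boundary $K$. On the fast side $\eta=K/\omega'$. On the slow side the condition $k'<K$ turns $\ps(\zz)$ into $\ps(\zz)[1-J_0(Kz)]$. Since $\int_0^Zdz\,[1-J_0(Kz)]^2/z\to\ln(KZ/c_0)$ for $KZ\gg1$, this amounts to $\eta=c_0/K$. Thus
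\begin{equation}\label{match}
\eta_{\rm slow}\,\eta_{\rm fast}=\frac{c_0}{\omega}\,e^{-y}
\end{equation}
for any choice of $K$.

To solve Eq.~(\ref{one}) we invert, $\ww=\xx/\xx^2$ and $\ww'=\zz/\zz^2$. The measure becomes $d^2\ww'/[2\pi(\ww'-\ww)^2]$. Up to powers of $\eta/|\xx|$, the cutoff becomes $|\ww'-\ww|<1/\eta$. Plane waves $e^{i{\bs\ell}\cdot\ww}$ are then eigenfunctions, with an eigenvalue of the form of the gluon Regge trajectory,
\[
-\ab\int_0^{1/\eta}\frac{d\rho}{\rho}\,\big[1-J_0(\ell\rho)\big]=\ab\ln\frac{c_0\,\eta}{\ell}.
\]
With $a=\ab Y/2$, the full evolution multiplies them by $(c_0/\ell)^{2a}\exp[\ab\int_0^Ydy\ln\eta]$. The Fourier transform needed is
\begin{equation}\label{G}
\int\frac{d^2{\bs\ell}}{(2\pi)^2}\,e^{i{\bs\ell}\cdot\ww}\Big(\frac{c_0}{\ell}\Big)^{2a}=\frac{a\,G(a)}{\pi}\,|\ww|^{2a-2},\qquad
G(a)=e^{-2\gamma_Ea}\,\frac{\Gamma(1-a)}{\Gamma(1+a)} .
\end{equation}
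Returning to the original variables, we obtain
\begin{equation}\label{sol}
h_Y(\xx)=\exp\Big[\ab\int_0^Ydy\,\ln\frac{\eta(y)}{|\xx|}\Big]\int d^2\zz\;P_a(\xx,\zz)\,h(\zz),
\end{equation}
where
\begin{equation}\label{P}
P_a(\xx,\zz)=\frac{a\,G(a)}{\pi}\,\frac{\xx^2}{\zz^2(\zz-\xx)^2}\left[\frac{(\zz-\xx)^2}{\zz^2}\right]^a .
\end{equation}
For $a\to0$, $P_a\to\delta^{(2)}(\zz-\xx)$. Our weights vanish linearly at the origin, up to logarithms, so the integral converges absolutely for $a<1/2$. The same condition ensures that the power corrections $e^{-y/2}$ stay small when enhanced by $(|\xx|/\eta)^{2a}\sim e^{ay}$. We assume it from now on.

Eq.~(\ref{WE}) equals $C_F$ times the product of the two solutions, taken at $\xx=\rr$ and $\xx=\tht$. By Eq.~(\ref{match}), their exponential prefactors multiply to $e^{-\ab Y^2/2}(c_0/\omega\theta r)^{2a}$, which does not depend on $K$.

\subsection{Hard collinear emissions}

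Splittings with finite energy fraction and $\mu\ll k'\ll Q$ also give single logarithms. They are resolved neither in position nor in velocity. In the final state they leave Eq.~(\ref{current}) unchanged. In the initial state they conserve the total charge at $\bb=\oo$, and the photon still strikes a quark. They therefore affect only the mixed correlator.

We consider the valence (flavor non-singlet) part of the cross section. Let $P^+$ be the momentum of the projectile and $\xi$ the fraction carried by the quark. We fix $x_B=p^+/P^+$ away from $0$ and $1$. A real splitting acts on the charge of the active quark as $t^bt^at^b=(C_F-N_c/2)\,t^a$, while the virtual term carries $C_F$. The part proportional to $C_F-N_c/2=-1/2N_c$ forms the usual kernel $P(\zeta)=[(1+\zeta^2)/(1-\zeta)]_+$. The remaining virtual term extends up to emission angles $\theta$ and equals
\[
-\frac{N_c}{2}\int_0^{1-k'/(\xi P^+\theta)}\!d\zeta\,\frac{1+\zeta^2}{1-\zeta}
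=-N_c\Big[\ln\frac{Q}{k'}+\ln\frac{\xi}{x_B}-\frac34\Big].
\]
Together they agree with the one-loop color-octet kernel in Eq.~(2.10) of \cite{DFP}. The term $\ln(Q/k')$ is the soft logarithm already summed in Eq.~(\ref{sol}). After division by the inclusive cross section, the rest gives the factor $C=f_8(x_B)/f_1(x_B)$, where
\begin{equation}\label{C}
\partial_\lambda f_1=C_F\,P\otimes f_1,\qquad
\partial_\lambda f_8=-\frac1{2N_c}P\otimes f_8+N_c\Big[\frac34-\ln\frac{\xi}{x_B}\Big]f_8 .
\end{equation}
Both functions start from the valence distribution at $\lambda=0$ and are evaluated at $\lambda=(\alpha_s/2\pi)\ln(Q^2/\mu^2)\simeq\alpha_sY/\pi$.

\section{The resummed medium-induced spectrum in $t$-channel}

Inserting the three correlators into the square of Eq.~(\ref{current}), we find for $a=\ab Y/2<1/2$
\begin{equation}\label{main}
\boxed{\begin{aligned}
\omega\frac{dN^{\rm med}}{d\omega\,d^2\kk}=\frac{\alpha_sC_F}{\pi^2}\Big\{\,&\big[e^{\ab YH}D_0\big](\oo,\rr)+\big[e^{\ab YH}D_s\big](\oo,\tht)\\
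&+{\cal S}\int d^2\bb\,d^2\uu\;P_a(\rr,\bb)\,P_a(\tht,\uu)\,I(\bb,\uu)\Big\},
\end{aligned}}
\end{equation}
where
\begin{equation}\label{S}
{\cal S}=C\,\Big(\frac{c_0}{\omega\theta r}\Big)^{2a}S,\qquad S=\exp\Big(-\frac{\alpha_sN_c}{2\pi}\,Y^2\Big).
\end{equation}
The functions $D_0$, $D_s$ and $I$ are those of Eq.~(\ref{kernels}), with their full dependence on the opacity and on $L^+$. The operator $e^{\ab YH}$ is the known BFKL Green function \cite{Lipatov}.

The first term is the radiation off the evolved projectile and does not depend on $\tht$. The second is the radiation induced off the parton shower of the hard scattering. The double poles at $\kk=\omega\uu$ cancel in $D_s$, so this term needs no collinear cutoff. The third term is the interference, and it alone carries a double logarithm. At $Y=0$ we recover Eq.~(\ref{born}).\footnote{Running coupling and the two-loop cusp term, which a strict next-to-leading logarithmic result requires, are not derived here. The standard prescription \cite{CMW} would set $2a=\ab(\mu)Y$ on the slow side and $2a=\int_0^Ydy\,\ab(\omega'\theta)$ on the fast side. It would also give ${\cal S}=C\exp[-\int_0^Ydy\int_{c_0/r}^{\omega'\theta}\ab(k')\,dk'/k']$, with $\lambda$ in Eq.~(\ref{C}) integrated over the running coupling.}

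In the double logarithmic limit, $\alpha_s\to0$ at fixed $\alpha_sY^2$, we have $a\to0$ and ${\cal S}\to S$. Eq.~(\ref{main}) becomes
\begin{equation}\label{DL}
dN^{\rm med}=S\;dN_t^{\rm med}+(1-S)\,\big(dN_0^{\rm med}+dN_s^{\rm med}\big).
\end{equation}
The lowest-order $t$-channel spectrum survives only with weight $S$. It is replaced by the incoherent sum of the zero-angle spectrum and the $s$-channel antenna.

The exponent can be checked by direct counting. The incoming quark emits on average $\bar n=\alpha_sC_FY^2/\pi$ gluons with $\omega'>\omega$ and $\mu<k'<\omega'\theta$. The medium couples to the total charge of the quark and these gluons, whereas the photon deflects only the quark. Each gluon multiplies the correlation of the two charges by $1-N_c/2C_F$. The Poisson average of this factor is $\exp(-\bar nN_c/2C_F)=S$.

For a thin medium, $L^+\ll\tau$, the integrals in Eq.~(\ref{main}) can be done. Let $U(\xx)$ be the adjoint Wilson line across the medium, and let $\tilde\ps(\xx)=i\ps(\xx)/2\pi$ be the Fourier transform of $\ps$. Eq.~(\ref{amp}) gives
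\[
\cR(\uu)=\ps(\kk-\omega\uu)\,U(\oo),\qquad
\cL(\bb)=\int d^2\xx\;e^{-i\kk\cdot\xx}\,\tilde\ps(\xx-\bb)\,\big[U(\bb)-U(\xx)\big].
\]
Then $D_s=0$, and the first term of Eq.~(\ref{main}) is the CGC spectrum of \cite{KT}. The whole dependence on the scattering angle lies in the interference. For $r\to\infty$ it reads
\begin{multline}\label{closed}
\omega\frac{dN^{\rm int}}{d\omega\,d^2\kk}=\frac{2\alpha_sC_F}{\pi^2}\;C\,S\,G^2(a)
\left(\frac{\khb^2}{\kh^2}\right)^{a}\left[\frac{\kh\cdot\khb}{\kh^2\khb^2}-\frac1{\kh^2}\right]\\
\times\int_0^\infty db\;J_0(\kappa b)\,N'(b)\Big(\frac{c_0}{\omega\theta b}\Big)^{2a}.
\end{multline}

To derive this, note that the integrals over $\uu$ and $\bb$ factorize. For the first we treat vectors as complex numbers and put $w=1/u^*$, $w_k=\omega/k^*$. Then $\ps(\kk-\omega\uu)-\ps(\kk)=w_k^2/[\omega(w-w_k)]$. The multiplier $(c_0/\ell)^{2a}$ maps $1/w$ to $G(a)|w|^{2a}/w$, because $\int_0^\infty d\rho\,J_1(\rho)(c_0/\rho)^{2a}=G(a)$. At $\uu=\tht$ we have $\theta|w-w_k|=|\khb|/|\kh|$, and so
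\[
\int d^2\uu\,P_a(\tht,\uu)\big[\ps(\kk-\omega\uu)-\ps(\kk)\big]
=G(a)\left(\frac{\khb^2}{\kh^2}\right)^{a}\big[\ps(\khb)-\ps(\kh)\big].
\]
For the second integral we need
\[
\big(U(\oo)\big|\cL(\oo)-\cL(\bb)\big)=\int d^2\xx\,e^{-i\kk\cdot\xx}\Big\{\tilde\ps(\xx)N(x)-\tilde\ps(\xx-\bb)\big[N(x)-N(b)\big]\Big\}.
\]
As $r\to\infty$, the weight $r^{-2a}P_a(\rr,\bb)$ tends to the isotropic function $aG(a)\,b^{-2-2a}/\pi$. The average of $\tilde\ps(\xx-\bb)$ over the azimuth of $\bb$ is $\tilde\ps(\xx)\Theta(x-b)$. The braces thus integrate to
\[
G(a)\,\tilde\ps(\xx)\Big[x^{-2a}N(x)+2a\int_0^xdb\,b^{-1-2a}N(b)\Big]
=G(a)\,\tilde\ps(\xx)\int_0^xdb\,b^{-2a}N'(b).
\]
The Fourier transform of this is $G(a)\,\ps(\kh)\int_0^\infty db\,J_0(\kappa b)\,b^{-2a}N'(b)$, which completes Eq.~(\ref{closed}).

As a check, take $Y=0$ and one scattering with momentum transfer ${\bs q}$. Adding the squared Lipatov vertex $[\ps(\kh)-\ps(\kh-{\bs q})]^2$ to the interference gives
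\[
\frac1{(\kh-{\bs q})^2}-\frac1{\kh^2}+2\,\ps(\khb)\cdot\big[\ps(\kh)-\ps(\kh-{\bs q})\big].
\]
This is the integrand of Eq.~(2) of the first paper in \cite{source} for long formation times.

\section{Soft limit}

We now take $|\kh|,|\khb|\ll m_D$, where $m_D$ is the screening mass, and formation times much longer than $L^+$. The product $\theta L^+$ is arbitrary. We work at double logarithmic accuracy, with $\ln(m_D/\kappa)\ll Y$. The antiquark is placed far from the quark and its own yield is omitted. The singular part of the spectrum is
\begin{equation}\label{soft}
\omega\frac{dN^{\rm med}}{d\omega\,d^2\kk}=\frac{\alpha_sC_F}{\pi^2}
\left[(1-2S)\,\frac{\Delta}{\kh^2}+2\Big(S\Delta+(1-S)\Delta_s\Big)\frac{\kh\cdot\khb}{\kh^2\khb^2}\right],
\end{equation}
where $\Delta_s=1-\exp[-\int dt\,\Sigma(t,\tht t)]$ is the decoherence parameter of the $s$-channel antenna \cite{schannel}.

To see this, note that the poles of Eq.~(\ref{amp}) come from the infinite time intervals outside the medium. Emission after the medium gives $\cR(\uu)\to\ps(\kk-\omega\uu)U_\uu$, where $U_\uu$ is the Wilson line along the ray. Emission before it gives $-\int d^2\xx\,\Phi_\kk(0,\xx)\tilde\ps(\xx)$. Its pole arises from $|\xx|\sim1/\kappa$, far beyond the correlation length of the medium. There $\Phi_\kk$ is uncorrelated with the other factors and can be replaced by its mean, $\sqrt{1-\Delta}\,e^{-i\kk\cdot\xx}$. Hence $\cL(\oo)\to\ps(\kh)(U_\oo-\sqrt{1-\Delta})$. With $\langle U_\uu\rangle=\sqrt{1-\Delta}$ and $(U_\oo|U_\tht)=1-\Delta_s$ we get
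\[
D_0\to\frac{\Delta}{\kh^2},\qquad
D_s\to2\Delta_s\,\frac{\kh\cdot\khb}{\kh^2\khb^2},\qquad
I\to2(\Delta-\Delta_s)\frac{\kh\cdot\khb}{\kh^2\khb^2}-\frac{2\Delta}{\kh^2}.
\]
The combination $D_0+D_s+S\,I$ is Eq.~(\ref{soft}).

For $S=1$ the dependence on $\Delta_s$ cancels and we recover the soft limit of \cite{source}, with $\Delta$ summed to all orders in opacity. For $S<1$ both terms change.

First, the radiation along the incoming quark is suppressed only while $S>1/2$. For $\ab Y^2>2\ln2$ it is enhanced, at any opacity. The reason is that the collinear gluons left along the beam carry a mean squared charge $2C_F(1-S)$. With probability $\Delta$ the medium strips the incoming soft cloud, which removes $C_F/\kh^2$ from the spectrum. The bare remnant then radiates $2C_F(1-S)/\kh^2$, and the sum is the first term of Eq.~(\ref{soft}).

Second, the decoherence parameter moves from $\Delta$ to $\Delta_s$ as $S\to0$. At lowest order an opaque medium destroys the interference between the incoming and outgoing directions at any scattering angle. For $S\ll1$ it does so only if it resolves the separation $\theta L^+$.

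The scale that controls both changes is the photon virtuality. In Eq.~(\ref{closed}) the factor $S\,(c_0/\omega\theta b)^{2a}$ equals $\exp[-\frac{\ab}{2}\ln^2(Qb/c_0)]$, up to terms in the exponent that do not contain $Y$. Here $1/b$ is a typical momentum transfer from the medium. The lowest-order picture thus applies only when $\ab\ln^2(Qb)\ll1$.

The extension to hard gluon exchange, where the Coulomb phases no longer cancel, remains open.

\end{document}
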